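\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\ZV}{\mathcal{Z}_V}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\FP}{\mathrm{FP}}

\title[Abnormal trajectories and complete gauge symmetries]
{Abnormal trajectories and complete gauge symmetries of local dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
All pole-free gauge symmetries are described for general, possibly
non-variational, equations of motion in the complete normal form, with
no genericity or rank assumption. A finite complete set of such
symmetries exists if and only if the system has no abnormal formal
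trajectories. The least order of a complete set is found exactly, and so
is the set of jets near which an irreducible complete set exists. For
regular polynomial field equations in $d$ dimensions it is shown that,
if the gauge symmetries and their reducibility relations are finitely
generated through stage $d-1$, then they are finitely generated at every
stage and the chain of relations terminates. The number $d-1$ cannot be
lowered.
\end{abstract}
\maketitle

\section{Introduction}

A set of gauge symmetries is called complete if every other gauge
symmetry can be obtained from it by a linear differential substitution
of the gauge parameters. A finite complete set, together with the
relations among its members, is the input of the BRST formalism
\cite{HT}. The meaning of completeness depends on the coefficients
allowed in the transformations and substitutions. If they may have
poles, it is a statement about trajectories in general position. If they
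may not, it concerns all trajectories, and then the existence of a
finite complete set is usually postulated, see e.g. \cite{Sar}.

For ordinary differential equations the problem with poles was solved by
Lyakhovich and Sharapov \cite{LS}. They bring a regular system to the
\textit{complete normal form}
\begin{equation}\label{nf}
\dot x^i=V^i(x)+\lambda^\alpha Z^i_\alpha(x)\,,\qquad T_a(x)=0\,,
\qquad i=1,\ldots,n\,,\quad \alpha=1,\ldots,m\,,
\end{equation}
in which the vector fields $V$ and $Z_\alpha$ preserve the ideal $(T)$
generated by the constraints. Gauge symmetries are sought as finite sums
\begin{equation}\label{gt}
\delta_\varepsilon x^i=\sum_{j\geq 0}R^i_j\,\varepsilon^{(j)}\,,\qquad
\delta_\varepsilon\lambda^\alpha=\sum_{j\geq 0}U^\alpha_j\,\varepsilon^{(j)}\,,
\end{equation}
where $\varepsilon(t)$ is arbitrary and the coefficients depend on $x$
and finitely many derivatives of $\lambda$. The main result of \cite{LS}
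is that, over the field of meromorphic functions, these symmetries have
a basis of $m$ elements, and the vectors $R_j$ span the \textit{gauge
distribution} $\ZV$. The latter is generated by the $Z_\alpha$ and their
iterated commutators with each other and with $V$. The method was
extended to two-dimensional field theory in \cite{LS2}, again with
meromorphic coefficients; for linear field equations see \cite{LP}. One
can always clear the denominators in a meromorphic basis, but the result
need not be complete among pole-free transformations. Complete sets with
smooth coefficients are nevertheless the starting point of recent work
on conditional extrema of action functionals \cite{LSin}, \cite{AL}.

In this paper we solve the problem without poles. The constraint surface
may be singular, and the ranks of the $Z_\alpha$ and of $\ZV$ may vary.
To the infinite jet $p$ of a trajectory we attach an index $\kappa(p)$,
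which counts the steps needed for the linearized system to reach the
whole of $\ZV$. The jet is called normal if $\kappa(p)$ is finite and
abnormal otherwise. We prove the following.
\begin{itemize}
\item The pole-free gauge symmetries span the gauge distribution at $p$
if and only if $p$ is normal (Proposition \ref{span}).
\item A finite complete set exists if and only if all jets are normal,
and its least possible order is $\max_p\kappa(p)$ (Proposition
\ref{main} and Corollary \ref{crit}). This holds globally for polynomial
systems, where complex jets are counted, and near each jet for analytic
systems. For polynomial systems over $\mathbb{Q}$ the condition is
decidable.
\item For $m\geq2$, a complete set of $m$ independent generators exists
near $p$ if and only if $p$ is normal and $\ZV$ is a free module there
(Proposition \ref{irr}, which also covers $m=1$).
\end{itemize}
These statements give the exact domain of validity of the theorem of
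\cite{LS}. They also show that the theorem cannot be extended to all
trajectories: for instance, no driftless system with non-involutive
$Z_\alpha$ has a finite complete set.

In field theory finiteness can fail at a later stage, among the
reducibility relations. For regular polynomial equations in $d$
dimensions we prove that only the stages up to $d-1$ matter. They are
finitely generated exactly when the adjoint linearized system can be
completed in finitely many steps, and then all stages are finitely
generated and the chain of relations terminates (Proposition \ref{ft}).
The bound $d-1$ is attained for every $d$ (Proposition \ref{sharp}).

Several ingredients come from elsewhere. For systems of full rank,
normality is the controllability criterion of Silverman and Meadows
\cite{SM}. Its genericity is due to Sontag \cite{So} and Coron
\cite{Co}, and Proposition \ref{gen} adapts their result to
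distributions of variable rank. Solving underdetermined linear equations
by differential operators is Gromov's method \cite[2.3.8]{Gr}. Loss of
linear controllability is known to obstruct differential flatness
\cite{KLO}. The role of the condition $m\geq 2$ is familiar for linear
systems from Stafford's theorem, see \cite{QR}. The example in
Proposition \ref{sharp} is modelled on the finiteness properties of
metabelian Lie algebras \cite{BG}, \cite{Ko}. We know of no earlier
criterion for finite generation of pole-free gauge symmetries of
nonlinear equations.

Section 2 identifies gauge symmetries with relations in a differential
module. Section 3 is devoted to the index of a jet. The results on
mechanics are proved in Section 4 and those on field theory in
Section 5.

\section{Gauge symmetries with pole-free coefficients}

We write $\lambda_k^\alpha$ for the $k$-th time derivative of
$\lambda^\alpha$. A \textit{jet} is a sequence
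$p=(x,\lambda_0,\lambda_1,\ldots)$ with $T_a(x)=0$; equivalently, it is
a formal power series solution of (\ref{nf}). Two settings are treated
at once. Each specifies a ground field $\Bbbk$, a ring $\B$ of functions
of $x$, a ring $\R$ of coefficients, and a set of \textit{admissible}
jets.
\begin{itemize}
\item[(P)] The data $V,Z,T$ are polynomial, $\Bbbk=\mathbb{C}$,
$\B=\mathbb{C}[x]/(T)$, and $\R=\B[\lambda_0,\lambda_1,\ldots]$. All
complex jets are admissible. (For real data, real complete sets are
obtained by taking real and imaginary parts.)
\item[(A)] The data are real analytic, $\Bbbk=\mathbb{R}$, and a jet
$p_0$ over a point $x_0$ is fixed. Here $\B$ consists of the analytic
germs at $x_0$, and $\R$ of the analytic germs at $p_0$ in $x$ and
finitely many $\lambda_k$, both modulo $(T)$. Only $p_0$ is admissible.
\end{itemize}
In both cases we put $\A=\B[\lambda_0,\lambda_1,\ldots]\subset\R$. In
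case (A) all jets under discussion lie over $x_0$, so that elements of
$\A$ can be evaluated at them.

The ring $\B$ is Noetherian and $\R$ is flat over it. The ring $\R$ is
the union of a chain of Noetherian rings with flat inclusions, and hence
is \textit{coherent}: the linear relations among finitely many vectors
form a finitely generated module \cite{Gl}. The maximal ideals of $\R$
are the admissible jets. In case (P) this holds because a field of at
most countable dimension over $\mathbb{C}$ equals $\mathbb{C}$.

Since $V$ and $Z_\alpha$ preserve $(T)$, the commutators $[V,\cdot\,]$
and $[Z_\alpha,\cdot\,]$ act on the module $\B^n$ of vector fields along
the constraint surface. We define $\ZV\subset\B^n$ as the smallest
$\B$-submodule that contains all $Z_\alpha$ and is stable under these
operators. It is finitely generated. It is spanned by iterated
commutators of vector fields preserving $(T)$, so its elements
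annihilate the $T_a$ in $\B$. By flatness,
$\R\ZV=\R\otimes_\B\ZV$.

Let $\partial=\sum_k\lambda_{k+1}^\alpha\,\partial/\partial\lambda_k^\alpha$.
The on-shell time derivative of $a\in\R$ is
$\dot a=\partial a+Va+\lambda_0^\alpha Z_\alpha a$. As in \cite{LS}, we
put
\begin{equation}\label{D}
Dw=-\partial w-[V,w]-\lambda_0^\alpha[Z_\alpha,w]\,,\qquad
D(aw)=-\dot a\,w+a\,Dw\,,
\end{equation}
for $w\in\R^n$. Thus $\R^n$ is a left module over the ring of
differential operators $\D=\R[D]$, and $\R\ZV$ is a submodule. Set
\begin{equation}\label{M}
\M_k=\mathrm{span}_\R\{D^jZ_\alpha\;|\;j<k\}\subset\R\ZV\,.
\end{equation}
By the Leibniz rule, $\M_k=\sum_{j<k}D^j\M_1$.

From now on a \textit{gauge symmetry} is a transformation (\ref{gt})
with coefficients in $\R$ that preserves (\ref{nf}) on shell. Its
\textit{order} is the largest $j$ with $U_j\neq0$. The recurrence
relations of \cite{LS} involve no division, and give the following.

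\begin{prop}\label{rel}
Put $W_j=U_j^\alpha Z_\alpha$. The transformation (\ref{gt}) is a gauge
symmetry if and only if
\begin{equation}\label{syz}
\sum_{j\geq0}D^jW_j=0\,,\qquad R_l=\sum_{j>l}D^{j-l-1}W_j\quad(l\geq0)\,.
\end{equation}
\end{prop}

\begin{proof}
Vary the differential equations and collect the coefficients of
$\varepsilon^{(j)}$. This gives $R_{j-1}=DR_j+W_j$ for $j\geq0$, with
$R_{-1}=0$, which is equivalent to (\ref{syz}). Then $R_l\in\R\ZV$, so
$\delta_\varepsilon T_a=0$ holds automatically.
\end{proof}

To a gauge symmetry we assign the row of operators
$P^\alpha=\sum_jD^j\circ U_j^\alpha$, the formal adjoint of
$\delta_\varepsilon\lambda^\alpha$. A substitution
$\varepsilon=K\varepsilon'$ multiplies this row on the left by the
adjoint of $K$. So the gauge symmetries form the left $\D$-module
\begin{equation}\label{G}
\G=\{(P^\alpha)\in\D^m\;|\;P^\alpha Z_\alpha=0\}\,.
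\end{equation}
A \textit{complete set} is a generating set of $\G$. It is
\textit{irreducible} if it is a finite basis of $\G$.

\begin{cor}\label{all}
For each $k$ choose finitely many generators of the $\R$-linear
relations among the vectors $D^jZ_\alpha$, $j\leq k$. The corresponding
gauge symmetries generate all those of order at most $k$, and their
union over $k$ is a complete set.
\end{cor}

The question is whether this process can be stopped.

\section{Normal and abnormal jets}

Let $\mathfrak m_x\subset\B$ be the maximal ideal of a point $x$. The
\textit{fibre} of the gauge distribution at $x$ is the
finite-dimensional space
$$
\ZV(x)=\ZV/\mathfrak m_x\ZV\,.
$$
If $\B$ is regular and $\ZV$ has constant rank near $x$, this is the
tangent space to the gauge orbit. An element $w$ of
$\A\ZV=\ZV[\lambda_0,\lambda_1,\ldots]$ has a value $w(p)\in\ZV(x)$ at
every jet $p$ over $x$. An element of $\R\ZV$ has a value at every
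admissible jet.

The \textit{index} $\kappa(p)$ is the least $k$ such that the vectors
$(D^jZ_\alpha)(p)$, $j<k$, span $\ZV(x)$. If there is no such $k$, we
put $\kappa(p)=\infty$ and call $p$ \textit{abnormal}. Otherwise $p$ is
\textit{normal}. In the proofs of this section it is convenient to use
$\nabla=-D$.

\begin{prop}\label{gen}
For every jet $p$ and every $k$ there is a normal jet with the same
$x,\lambda_0,\ldots,\lambda_{k-1}$.
\end{prop}

\begin{proof}
Among the jets with these initial data choose $p'$ for which the span
$H$ of all $(\nabla^jZ_\alpha)(p')$ has the largest dimension. Finitely
many of these vectors span $H$, and they depend only on the $\lambda_i$
with $i<N$, for some $N\geq k$. Let $\Phi$ be the set of jets that agree
with $p'$ in $x,\lambda_0,\ldots,\lambda_{N-1}$. By maximality, the span
is $H$ at every jet of $\Phi$.

Let $\pi$ be a linear functional on $\ZV(x)$ vanishing on $H$. For
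$w\in\A\ZV$ let $\langle w\rangle$ be the function
$p''\mapsto\pi(w(p''))$ on $\Phi$. It is a polynomial in
$\lambda_N,\lambda_{N+1},\ldots$ Put
$$
Y=\{w\in\A\ZV\;|\;\langle\nabla^jw\rangle=0\ \text{ for all }j\geq0\}\,.
$$
By (\ref{D}), $Y$ is a $\nabla$-stable $\A$-module, and it contains the
$Z_\alpha$.

Fix $\beta$ and let $e_i=\partial/\partial\lambda_i^\beta$ for $i\geq0$.
Then $[e_i,\nabla]=e_{i-1}$ for $i\geq1$. Define $e_i$ for negative $i$
by the same rule; in particular, $e_{-1}=[Z_\beta,\cdot\,]$. We have
$e_i\nabla^j=\sum_l\binom jl\nabla^{j-l}e_{i-l}$. Now let
$w\in Y\cap\ZV$, so that $e_iw=0$ for $i\geq0$. For $i\geq N$ and
$q\geq0$,
$$
0=e_i\langle\nabla^{i+1+q}w\rangle
=\sum_{h=0}^q\binom{i+1+q}{q-h}\langle\nabla^{q-h}e_{-1-h}w\rangle\,.
$$
The right-hand side is a polynomial in $i$, and the coefficient of $i^q$
is $\langle\nabla^qe_{-1}w\rangle/q!$. This must vanish for all $q$, so
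$[Z_\beta,w]\in Y$. Then also
$[V,w]=\nabla w-\lambda_0^\beta[Z_\beta,w]\in Y$. By the definition of
$\ZV$ we obtain $\ZV\subset Y$. Hence $\pi=0$, and $H=\ZV(x)$.
\end{proof}

Abnormality can be expressed by a finite system of equations. Choose
generators $g_A$ of $\ZV$ and generators $\rho_c^Ag_A=0$ of the
relations among them. Write $Z_\alpha=C_\alpha^Ag_A$ and
$\nabla g_A=\Gamma_A^B(x,\lambda_0)g_B$.

\begin{prop}\label{pont}
A jet $p$ is abnormal if and only if, along its formal trajectory, the
equations
\begin{equation}\label{adj}
\dot\pi_A=\Gamma_A^B\pi_B\,,\qquad\rho_c^A\pi_A=0\,,\qquad
C_\alpha^A\pi_A=0
\end{equation}
have a formal power series solution with $\pi(0)\neq0$.
\end{prop}

\begin{proof}
Let $\tau:\A\to\Bbbk[[t]]$ be the Taylor expansion along the trajectory.
The solutions of the first two equations correspond, by
$\pi_A=\hat\pi(g_A)$, to the additive maps
$\hat\pi:\A\ZV\to\Bbbk[[t]]$ such that
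$\hat\pi(aw)=\tau(a)\hat\pi(w)$ and
$\hat\pi(\nabla w)=d\hat\pi(w)/dt$. Such a map is determined by the
functional $\pi_0$ that it induces on $\ZV(x)$ at $t=0$, and every
functional occurs:
$$
\hat\pi(w)=\sum_j\pi_0\big((\nabla^jw)(p)\big)\frac{t^j}{j!}\,.
$$
The third equation says that $\pi_0$ annihilates all
$(\nabla^jZ_\alpha)(p)$.
\end{proof}

When $\ZV$ is the whole tangent bundle, (\ref{adj}) are the equations
for the abnormal extremals of control theory. This explains the name.

\section{Complete sets of gauge symmetries}

We first construct pole-free symmetries with a prescribed coefficient.
Let $p$ be a normal jet, and let $l\geq\max(\kappa(p),1)$. The quotient
of $\A\ZV$ by the $\A$-span of the $D^jZ_\alpha$, $j<l$, is finitely
generated and has zero fibre at $p$. By Nakayama's lemma there is
$s\in\A$ with
\begin{equation}\label{s}
s(p)\neq0\,,\qquad s\,\R\ZV\subset\M_l\,.
\end{equation}

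\begin{prop}\label{span}
If (\ref{s}) holds and $w\in\ZV$, there is a gauge symmetry with
$R_{l-1}=s^{l+1}w$. At an admissible jet $p$, the coefficients $R_j$ of
all gauge symmetries span $\ZV(x)$ if and only if $p$ is normal.
\end{prop}

\begin{proof}
Put $v=s^{l+1}w$. By the Leibniz rule, both $v$ and $D^lv$ lie in
$s\,\R\ZV\subset\M_l$. So there are $W_0,\ldots,W_{2l-1}\in\M_1$ with
$$
v=\sum_{j<l}D^jW_{l+j}\,,\qquad D^lv=-\sum_{j<l}D^jW_j\,.
$$
These $W_j$ satisfy (\ref{syz}) with $R_{l-1}=v$. This proves the first
claim and the ``if'' part of the second. Conversely, by (\ref{syz})
every $R_j$ lies in some $\M_k$, and at an abnormal jet the values of
all these modules lie in one proper subspace of $\ZV(x)$.
\end{proof}

The next statement is the main result on mechanics.

\begin{prop}\label{main}
For an integer $k\geq0$ the following are equivalent:
\begin{itemize}
\item[(a)] there is a complete set, finite or not, whose members have
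order at most $k$;
\item[(b)] there is a finite complete set whose members have order at
most $k$;
\item[(c)] $\M_k=\M_{k+1}$;
\item[(d)] $\kappa(p)\leq k$ for every admissible jet $p$.
\end{itemize}
When they hold, $\M_k=\R\ZV$.
\end{prop}

\begin{proof}
If (d) holds, the finitely generated module $\R\ZV/\M_k$ has zero fibre
at every maximal ideal. Hence $\M_k=\R\ZV$, which implies (c).

If (c) holds, each $D^kZ_\alpha$ is an $\R$-linear combination of the
$D^jZ_\beta$ with $j<k$. This gives $m$ elements of $\G$ of order $k$
whose leading coefficients form the identity matrix. Modulo these, any
element of $\G$ reduces to one of order less than $k$. Now (b) follows
from Corollary \ref{all}. Clearly, (b) implies (a).

Assume (a). By (\ref{syz}), the coefficients $R_j$ of the members of the
complete set lie in $\M_k$. A substitution $\varepsilon=K\varepsilon'$
replaces these coefficients by their $\R$-linear combinations. Hence the
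coefficients $R_j$ of \textit{every} gauge symmetry lie in $\M_k$.

Let $p$ be admissible, and let $\Phi$ be the set of jets with the same
$x,\lambda_0,\ldots,\lambda_{k-1}$. By Proposition \ref{gen}, $\Phi$
contains a normal jet $p'$. Choose $s$ and $l$ satisfying (\ref{s}) for
$p'$. By the first claim of Proposition \ref{span},
\begin{equation}\label{key}
s^{l+1}\ZV\subset\M_k\,.
\end{equation}
Restrict this inclusion to $\Phi$, or, in case (A), to the germ of
$\Phi$ at $p$. The generators $D^jZ_\alpha$, $j<k$, of $\M_k$ are
constant on $\Phi$. So if a functional $\pi$ on $\ZV(x)$ annihilates
their values at $p$, then $(s|_\Phi)^{l+1}\pi(w(x))=0$ for all
$w\in\ZV$. But $s|_\Phi$ is a polynomial that does not vanish at $p'$,
so its germ at $p$ is nonzero. Hence $\pi=0$, which proves (d).
\end{proof}

Smooth coefficients do not help. In case (A), suppose that (a) holds
with $C^\infty$ germs in place of analytic ones. Then (\ref{key}) holds
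with smooth coefficients at the generators of $\M_k$. Replace them by
their Taylor series at $p_0$. The ring of formal series modulo $(T)$ is
flat over $\B$, so the last paragraph of the proof applies and again
gives $\kappa(p_0)\leq k$.

\begin{cor}\label{crit}
A finite complete set exists if and only if all admissible jets are
normal. In that case $\kappa$ is bounded on them, and the least possible
order of a complete set is $\max_p\kappa(p)$. Otherwise every complete
set contains symmetries of arbitrarily high order.
\end{cor}

\begin{proof}
Only the boundedness remains to be shown. If all admissible jets are
normal, Nakayama's lemma gives $\bigcup_k\M_k=\R\ZV$. This module is
finitely generated, so it equals some $\M_k$.
\end{proof}

\begin{cor}
For polynomial systems with rational coefficients, the existence of a
finite complete set in setting (P) is decidable.
\end{cor}

\begin{proof}
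The data in (\ref{adj}) can be computed by Gr\"obner bases. Consider the
quotient of the algebra of differential polynomials in $x,\lambda,\pi$
by the differential ideal of (\ref{nf}) and (\ref{adj}). Its complex
points are the formal solutions. Being countably generated over
$\mathbb{C}$, it has a point with $\pi_A\neq0$ if and only if $\pi_A$ is
not nilpotent. Membership in the radical of a finitely generated
differential ideal is decidable \cite{Se}. Now apply Proposition
\ref{pont} and Corollary \ref{crit}.
\end{proof}

\begin{cor}
In setting (P), a system with $V=0$ has a finite complete set if and
only if $[Z_\alpha,Z_\beta]=U_{\alpha\beta}^\gamma Z_\gamma$ for some
$U_{\alpha\beta}^\gamma\in\B$. The same holds in setting (A) when $p_0$
is the jet with all $\lambda_k=0$.
\end{cor}

\begin{proof}
The condition means that the $Z_\alpha$ generate $\ZV$, and it gives
$\kappa\leq1$. Conversely, all $D^jZ_\alpha$ with $j\geq1$ vanish at the
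jet $(x,0,0,\ldots)$. So this jet is normal only if the $Z_\alpha$ span
$\ZV(x)$, and Nakayama's lemma applies.
\end{proof}

In particular, the system in $\mathbb{R}^{10}$ considered in \cite{LS},
whose meromorphic gauge symmetries have a basis of four elements, has no
finite pole-free complete set.

\vspace{3mm}\noindent\textit{Example}. The failure is not tied to
equilibria. Consider
$$
\dot x=\lambda\,,\qquad\dot y=1+x^2\,.
$$
Here $\ZV$ is the whole tangent bundle, $Z=\partial_x$, and
$D^jZ=\pm2x^{(j-1)}\partial_y$ for $j\geq1$. Therefore $\kappa(p)=N+2$,
where $N$ is the order of vanishing of $x(t)$ at $t=0$. Gauge symmetries
are the solutions of $\delta\dot y=2x\,\delta x$, with
$\delta\lambda=\delta\dot x$. Where $x\neq0$, the transformation
$$
\delta x=x\dot\varepsilon+2\dot x\varepsilon\,,\qquad
\delta y=2x^2\varepsilon
$$
forms a complete set. It does not generate the polynomial symmetry
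$$
\delta x=\dot x\ddot\varepsilon+3\ddot x\dot\varepsilon
+2x^{(3)}\varepsilon\,,\qquad
\delta y=2x\dot x\dot\varepsilon+(4x\ddot x-2\dot x^2)\varepsilon\,,
$$
in which $\delta y$ does not vanish at $x=0$. Near a trajectory with
$x=t^N$, the least order of a complete set is $N+2$. Near a trajectory
with $x\equiv0$ there is no finite complete set.

\vspace{3mm}
It remains to find where the generators can be chosen independent.

\begin{prop}\label{irr}
In setting (A), an irreducible complete set exists if and only if
\begin{itemize}
\item[(i)] $p_0$ is normal;
\item[(ii)] $\ZV$ is a free $\B$-module, say of rank $r$;
\item[(iii)] $m\neq1$ or $\kappa(p_0)=r$.
\end{itemize}
Such a set has exactly $m$ members.
\end{prop}

\begin{proof}
The case $m=0$ is trivial. Put $E=\R\ZV$, and note that $\R$ is a local
ring.

\textit{Sufficiency}. If $m=1$, then $Z,DZ,\ldots,D^{r-1}Z$ is a basis
of $E$. So $\G$ is freely generated by one monic operator of order $r$.

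For $m\geq2$ we prove a more general claim by induction on $r$: if a
$\D$-module $E$ is free of rank $r$ over $\R$ and is generated over $\D$
by $v_1,\ldots,v_m$, then the module of relations among the $v_\alpha$
is free of rank $m$. This is clear for $r=0$. Let $r>0$, and let
$\mathfrak m$ be the maximal ideal of $\R$. Some $D^jv_\beta$ lies
outside $\mathfrak mE$. If all $v_\alpha$ lie in $\mathfrak mE$, choose
$\alpha\neq\beta$ and replace $v_\alpha$ by $v_\alpha+D^jv_\beta$. This
is an automorphism of $\D^m$. So we may assume that $v_1$ is the last
vector of an $\R$-basis $f_1,\ldots,f_r$ of $E$.

Write $Df_a=A_a^bf_b$ and $v_\alpha=C_\alpha^bf_b$. Then
$E=\D^r/\D^r(D-A)$, and $Q\mapsto Q(D-A)$ is injective. Hence the module
of relations is isomorphic to the kernel of the surjection
\begin{equation}\label{pres}
\D^r\oplus\D^m\to\D^r\,,\qquad(Q,P)\mapsto Q(D-A)+PC\,.
\end{equation}
The unknown $P^1$ enters only the last component of (\ref{pres}), with
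coefficient $1$. Deleting this unknown and this component gives a
surjection onto $\D^{r-1}$ with an isomorphic kernel. In the remaining
components $Q^r$ is multiplied by functions only. So the new map is
again of the form (\ref{pres}), with $r-1$ in place of $r$ and with
$Q^r$ in the role of $P^1$. This completes the induction.

\textit{Necessity}. Let $\G\simeq\D^{m'}$. By Proposition \ref{main},
$p_0$ is normal and we have an exact sequence
$$
0\to\D^{m'}\to\D^m\to E\to0\,.
$$
It is a free resolution of $E$ over $\R$. Map $\R$ to
$\Os=\mathbb{R}[[t]]$ by Taylor expansion along $p_0$. Tensoring with
$\Os$ gives a homomorphism of $\Os[D]$-modules
$$
\phi:\Os[D]^{m'}\to\Os[D]^m
$$
with kernel $\mathrm{Tor}_1^\R(\Os,E)$ and cokernel $\Os\otimes_\R E$.
By coherence, both are finitely generated over $\Os$.

A nonzero submodule of $\Os[D]^{m'}$ contains elements of unbounded
order, so $\ker\phi=0$. Passing to the skew field of fractions of
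$\Os[D]$ shows that $m'=m$. The $\Os$-torsion of the cokernel is a
finite-dimensional space on which $[D,t]=-1$. Taking the trace shows
that it is zero, so the cokernel is free over $\Os$. Therefore $\phi$
remains injective modulo $t$, which means
$$
\mathrm{Tor}_1^\B(\mathbb{R},\ZV)=\mathrm{Tor}_1^\R(\mathbb{R},E)=0\,.
$$
Hence $\ZV$ is free. Finally, let $m=1$. Then the cokernel is
$\Os[D]/\Os[D]Q$ for a single operator $Q$. As it is finitely generated
over $\Os$, some multiple of $Q$ is monic, so the leading coefficient of
$Q$ is a unit. Thus $Q$ has order $r$, and the vectors $D^jZ$, $j<r$,
form a basis of the cokernel. This gives $\kappa(p_0)=r$.
\end{proof}

\section{Reducibility relations in field theory}

Consider a finite system of polynomial partial differential equations in
$d$ independent variables over $\Bbbk=\mathbb{R}$ or $\mathbb{C}$. Let
$\A$ now be the algebra of differential polynomials modulo the equations
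and their derivatives. We assume the regularity condition
\begin{equation}\label{reg}
\A=\B[y_1,y_2,\ldots]\,,
\end{equation}
where $\B$ is a smooth finitely generated $\Bbbk$-algebra and the $y_i$
are independent variables. It holds, for example, for equations that are
solved for their leading derivatives and have no integrability
conditions. The $y_i$ are then the parametric derivatives.

Put $\D=\A[\partial_1,\ldots,\partial_d]$. Let $\ell$ be the
linearization of the equations, a matrix over $\D$. A gauge symmetry is
a column $R$ of operators with $\ell R=0$. Passing to adjoints, we
identify the gauge symmetries with the left module $\G=\ker P$, where
$$
P:F_1\to F_0\,,\qquad P(K)=K\ell^\dagger\,,
$$
and $F_0$, $F_1$ are free modules of finite rank. The image of $P$
consists of all differential consequences of the adjoint linearized
system.

A module is of type $\FP_k$ if it has a free resolution whose terms of
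degree at most $k$ are finitely generated. It is of type $\FP_\infty$ if
this holds for all $k$. We say that the gauge structure is
\textit{finite through stage} $k$ if $\G$ is of type $\FP_k$. Stage $0$
refers to the gauge generators, stage $1$ to their reducibility
relations, and so on. We use two standard facts, see \cite[\S1]{Bi} and
\cite[Ch.~VIII]{Br}.
\begin{itemize}
\item[(F1)] If $0\to Y'\to C\to Y\to0$ is exact, $C$ is of type
$\FP_\infty$ and $k\geq1$, then $Y$ is of type $\FP_k$ if and only if
$Y'$ is of type $\FP_{k-1}$.
\item[(F2)] A module $Y$ has a resolution of finite length by finitely
generated projective modules if and only if the functors
$\mathrm{Ext}^i(Y,\cdot\,)$ commute with direct limits and vanish for
large $i$.
\end{itemize}

We begin with the analogue of the chain (\ref{M}). Let $Q:F'\to F$ be
any homomorphism of free $\D$-modules of finite rank. Filter both
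modules by the order of operators, giving integer weights to the basis
elements so that $Q(F'^j)\subset F^j$. Write $\sigma_j$ for the symbol
of degree $j$. The symbols of the elements of a submodule $Y$ span a
module $\gr Y$ over the coherent ring
$\gr\D=\A[\xi_1,\ldots,\xi_d]$. For $r\geq0$ put
$$
\begin{array}{l}
K_r=\bigoplus_j\{\sigma_j(z)\;|\;z\in F'^j,\ Qz\in F^{j-r}\}\subset\gr F'\,,\\[2mm]
I_r=\bigoplus_j\{\sigma_j(Qz)\;|\;z\in F'^{j+r-1},\ Qz\in F^j\}\subset\gr F\,.
\end{array}
$$
Thus $I_r$ consists of the symbols of the consequences in which fewer
than $r$ orders cancel. We have $K_0=\gr F'$, $I_0=0$, and
$\bigcup_rI_r=\gr\im Q$. In each fixed degree, $K_r$ coincides with
$K_\infty=\gr\ker Q$ for large $r$.

The rule $\sigma_j(z)\mapsto\sigma_{j-r}(Qz)$ defines an
$\A[\xi]$-linear map $K_r\to\gr F/I_r$. Its kernel is $K_{r+1}$ and its
image is $I_{r+1}/I_r$. By induction and coherence, all $K_r$ and $I_r$
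are finitely generated, and
\begin{equation}\label{KI}
K_r/K_{r+1}\simeq I_{r+1}/I_r\,.
\end{equation}
In particular, $\gr\im Q$ is finitely generated if and only if the
\textit{completion process} $I_1\subset I_2\subset\cdots$ stabilizes.

\begin{prop}\label{symb}
For every $k$ there is a nonzero $s\in\Bbbk[y_{k+1},y_{k+2},\ldots]$
such that the chain $I_r$ stabilizes after $s$ is inverted. Moreover,
$\gr\im Q$ is finitely generated if and only if $\gr\ker Q$ is.
\end{prop}

\begin{proof}
Write $y=(y_{k+1},y_{k+2},\ldots)$. Inverting all nonzero elements of
$\Bbbk[y]$ turns $\A[\xi]$ into a finitely generated algebra over the
field $\Bbbk(y)$. This ring is Noetherian, so the localized chain $I_r$
stabilizes at some $r$. By (\ref{KI}), so does the localized chain
$K_r$. In each degree the $K$'s reach $K_\infty$ after finitely many
steps. Hence every homogeneous generator of $K_r$ is carried into
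$K_\infty$ by a nonzero element of $\Bbbk[y]$. The product $s$ of these
elements satisfies
\begin{equation}\label{sK}
sK_r\subset K_\infty\,.
\end{equation}
Together with (\ref{KI}), this proves the first claim.

If the chain $I_r$ stabilizes, then $K_\infty=K_r$ for large $r$, so
$K_\infty$ is finitely generated. Conversely, let $K_\infty$ be finitely
generated, and choose $k$ so that its generators do not involve $y$.
Then $\gr F'/K_\infty$ is a free $\Bbbk[y]$-module, and $s$ acts on it
injectively. By (\ref{sK}), $K_r=K_\infty$, and by (\ref{KI}) the chain
$I_r$ stabilizes.
\end{proof}

\begin{prop}\label{ft}
Under condition (\ref{reg}) the following are equivalent:
\begin{itemize}
\item[(a)] the gauge structure is finite through stage $d-1$;
\item[(b)] $\G$ has a resolution of finite length by finitely generated
projective $\D$-modules;
\item[(c)] the completion process for $P$ stabilizes.
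\end{itemize}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). Let $N=\operatorname{coker}P$. By assumption, $P$
extends to a free resolution $F_\bullet$ of $N$ in which
$F_0,\ldots,F_{d+1}$ are finitely generated.

The $\A$-modules $X_j=F_0^j/P(F_1^j)$ are finitely presented, and their
direct limit is $N$. The inclusions and the left multiplications by
$\partial_\mu$ induce commuting maps
$\iota,\partial_\mu:X_j\to X_{j+1}$. Define a complex of $\D$-modules
$S^j$, concentrated in degrees $0\leq i\leq d$, by
$$
S^j_i=\D\otimes_\A X_{j-i}\otimes_\Bbbk\Lambda^i\Bbbk^d\,,\qquad
K\otimes z\otimes\omega\mapsto
\sum_\mu(K\partial_\mu\otimes\iota z-K\otimes\partial_\mu z)
\otimes\mathrm{i}^\mu\omega\,,
$$
where $\mathrm{i}^\mu$ is contraction with the $\mu$-th basis covector.
The direct limit $S$ of these complexes is the Spencer resolution of
$N$. Indeed, when $S$ is filtered by the order in $\D$, its associated
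graded complex is the Koszul complex of $\xi_1,\ldots,\xi_d$ on
$N[\xi]$.

Lift the identity of $N$ to a chain map $f:F_\bullet\to S$. Since
$S_i=0$ for $i>d$, the map $f$ is given by the images of the finitely
many generators of $F_0,\ldots,F_d$. The condition of being a chain map
consists of finitely many equations, one for each generator of
$F_1,\ldots,F_{d+1}$. Hence $f$ factors through a chain map
$F_\bullet\to S^j$ for some $j$. As $f$ is a quasi-isomorphism,
$\mathrm{Ext}^i_\D(N,\cdot\,)$ is a natural direct summand of the
hyper-Ext functor $\mathrm{Ext}^i_\D(S^j,\cdot\,)$.

Each of the modules $X_{j-i}$ is extended from a finitely generated
module over some smooth algebra $\B[y_1,\ldots,y_k]$, over which $\D$ is
free. So each term of $S^j$ has a resolution of finite length by
finitely generated projective $\D$-modules. The hyper-Ext functors of
$S^j$ therefore commute with direct limits and vanish in large degrees,
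and the same is true of their direct summands. By (F2), $N$ has a
resolution of the required kind. Hence so does its second syzygy $\G$.

(b)$\Rightarrow$(c). Extend $P$ to a resolution $F_\bullet$ by free
modules of finite rank, and choose weights successively so that the
differentials respect the filtrations. For large $i$ the image of
$F_i\to F_{i-1}$ is projective. So the kernel $Y$ of this map is the
image of an idempotent $e:F_i\to F_i$. Shift the filtration on the
source of $e$ by a constant $c$ to make $e$ filtered. Since $w=ew$ for
$w\in Y$, the chain $I_r$ of $e$ stabilizes at $r=c+1$. Thus $\gr Y$ is
finitely generated. By Proposition \ref{symb}, the same is true of the
symbols of the image of $F_i\to F_{i-1}$, which is the kernel of the
next differential. Descending along the resolution, we find that
$\gr\im P$ is finitely generated.

(c)$\Rightarrow$(a). By Proposition \ref{symb}, $\gr\ker P$ is finitely
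generated. Lifting its generators gives a filtered map $F_2\to F_1$ from
a free module of finite rank, with image $\ker P$. The symbols of this
image are finitely generated, so the step can be repeated indefinitely.
\end{proof}

The ring $\A[1/s]$ again has the form (\ref{reg}), and the modules $I_r$
commute with localization. So the first claim of Proposition \ref{symb}
gives the following.

\begin{cor}
Given any values of the generators of $\B$ and of finitely many $y_i$,
there is a jet with these values that has a Zariski neighbourhood on
which conditions (a)--(c) hold.
\end{cor}

In this sense finiteness can fail only in infinite codimension, whereas
the use of meromorphic coefficients discards whole hypersurfaces.

For $d=1$, Section 4 shows that condition (a) can fail. For larger $d$
it cannot be weakened either.

\begin{prop}\label{sharp}
Let $d\geq2$. The system
\begin{equation}\label{ex}
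\partial_ku=(\partial_1)^ku\quad(k=2,\ldots,d)\,,\qquad
\partial_\mu J^\mu=uv
\end{equation}
for the fields $u,v,J^1,\ldots,J^d$ satisfies (\ref{reg}). Its gauge
structure is finite through stage $d-2$, but not through stage $d-1$.
\end{prop}

\begin{proof}
The algebra $\A$ is the polynomial ring in the $u_i=(\partial_1)^iu$,
all derivatives of $v,J^2,\ldots,J^d$, and the derivatives of $J^1$ not
containing $\partial_1$. Since $\D$ has no zero divisors, the equation
with $k=2$ forces $\delta u=0$. The remaining condition is
$\partial_\mu\delta J^\mu=u\,\delta v$. Passing to adjoints, we obtain an
exact sequence
$$
0\to\G\to\D^{d+1}\to\D\to Y_0\to0\,,
$$
where
$Y_0=\D/(\D u+\sum_\mu\D\partial_\mu)=\A/(u_0,u_1,\ldots)$. By (F1), it
suffices to show that $Y_0$ is of type $\FP_d$ but not $\FP_{d+1}$.

The linear span $U$ of the $u_i$ is stable under all $\partial_k$. So
the Koszul resolution of $Y_0$ is a resolution by $\D$-modules, with
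terms
$$
C_i=\A\otimes_\Bbbk\Lambda^iU=\D\otimes_{\Bbbk[\partial]}\Lambda^iU\,,
\qquad\Bbbk[\partial]=\Bbbk[\partial_1,\ldots,\partial_d]\,.
$$
Identify $U$ with $\Bbbk[z]$ by $u_i\mapsto z^i$. Then $\Lambda^iU$ is
the space of antisymmetric polynomials in $z_1,\ldots,z_i$, and
$\partial_k$ acts as multiplication by $z_1^k+\cdots+z_i^k$. This space
is a free module of rank one over the symmetric polynomials, which form
the polynomial ring in the first $i$ power sums. Therefore $\Lambda^iU$
is a cyclic $\Bbbk[\partial]$-module for $i\leq d$, while
$\Lambda^{d+1}U$ is not finitely generated. Since $\Bbbk[\partial]$ is
Noetherian and $\D$ is free over it, $C_0,\ldots,C_d$ are of type
$\FP_\infty$.

Put $Y_i=\operatorname{coker}(C_{i+1}\to C_i)$. The sequences
$0\to Y_{i+1}\to C_i\to Y_i\to0$ are exact. By (F1), for $i\leq d+1$ the
module $Y_0$ is of type $\FP_i$ if and only if $Y_i$ is finitely
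generated. The module $Y_d$ is a quotient of $C_d$, so it is finitely
generated. Finally, let $\mathfrak m\subset\A$ be the differential ideal
of the zero solution. The Koszul differential vanishes modulo
$\mathfrak m$. Hence $Y_{d+1}/\mathfrak mY_{d+1}=\Lambda^{d+1}U$ as a
module over $\D/\mathfrak m\D=\Bbbk[\partial]$, and $Y_{d+1}$ is not
finitely generated.
\end{proof}

For $d=2$, system (\ref{ex}) is the heat equation coupled to one
divergence equation. It has a finite complete set of polynomial gauge
symmetries, but every such set needs infinitely many reducibility
relations. With meromorphic coefficients this cannot happen \cite{LS2}.

\section{Conclusion}

For equations in the complete normal form, the pole-free gauge
symmetries are the relations among the vectors $D^jZ_\alpha$, and their
structure is controlled by the index $\kappa$. At normal jets they span
the gauge distribution and are finitely generated, with least order
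$\kappa$. At abnormal jets both properties fail, and neither smooth
coefficients nor a different choice of generators restores finiteness.
The involutive normal form of \cite{LS}, whose vector fields $Z_\alpha$
generate $\ZV$, always has $\kappa\leq1$. So passing to this form is
more than a convenience for the BRST construction: in the presence of
abnormal trajectories, the original equations have no finite complete
set on which to base it.

In field theory the same role is played by the completion process for
the adjoint linearized system. It stabilizes exactly when the gauge
structure is finite through stage $d-1$, and then the whole structure is
finite.

Three limitations should be stated. We start from the complete normal
form, or from condition (\ref{reg}), and do not treat the points
discarded in bringing an implicit system to such a form. Proposition
\ref{irr} is local, and we do not know whether a polynomial system with
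$m\geq2$, a free module $\ZV$ and no abnormal jets always has a global
irreducible complete set. Finally, for $d\geq2$ we characterize
finiteness of the entire gauge structure, but not finite generation of
the gauge symmetries alone, which by Proposition \ref{sharp} is a
strictly weaker property.

\begin{thebibliography}{99}

\bibitem{HT} M. Henneaux and C. Teitelboim, \textit{Quantization of
Gauge Systems}, Princeton University Press, 1992.

\bibitem{Sar} G. Sardanashvily, \textit{Noether identities of a generic
differential operator. The Koszul-Tate complex}, arXiv:math/0506103.

\bibitem{LS} S.L. Lyakhovich and A.A. Sharapov, \textit{Normal forms and
gauge symmetries of local dynamics}, arXiv:0812.4914.

\bibitem{LS2} S.L. Lyakhovich and A.A. Sharapov, \textit{Gauge
symmetries in 2D field theory}, arXiv:1312.2671.

\bibitem{LP} S. Lyakhovich and D. Piontkovski, \textit{Degree of freedom
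count in linear gauge invariant PDE systems}, arXiv:2501.16042.

\bibitem{LSin} S.L. Lyakhovich and N.A. Sinelnikov, \textit{Gauge
symmetry and partially Lagrangian systems}, arXiv:2412.19447.

\bibitem{AL} V.A. Abakumova and S.L. Lyakhovich, \textit{Conditional
principle of least action: gauge algebra and Noether's second theorem},
arXiv:2611.19097.

\bibitem{SM} L.M. Silverman and H.E. Meadows, \textit{Controllability
and observability in time-variable linear systems}, SIAM J. Control
\textbf{5} (1967) 64--73.

\bibitem{So} E.D. Sontag, \textit{Universal nonsingular controls},
Systems Control Lett. \textbf{19} (1992) 221--224.

\bibitem{Co} J.-M. Coron, \textit{Linearized control systems and
applications to smooth stabilization}, SIAM J. Control Optim.
\textbf{32} (1994) 358--386.

\bibitem{Gr} M. Gromov, \textit{Partial Differential Relations},
Springer, 1986.

\bibitem{KLO} Y.J. Kaminski, J. L\'evine and F. Ollivier,
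\textit{Intrinsic and apparent singularities in flat differential
systems}, arXiv:1701.00670.

\bibitem{QR} A. Quadrat and D. Robertz, \textit{Computation of bases of
free modules over the Weyl algebras}, J. Symbolic Comput. \textbf{42}
(2007) 1113--1141.

\bibitem{BG} R.M. Bryant and J.R.J. Groves, \textit{Finitely presented
Lie algebras}, J. Algebra \textbf{218} (1999) 1--25.

\bibitem{Ko} D.H. Kochloukova, \textit{On the homological finiteness
properties of some modules over metabelian Lie algebras}, Israel J.
Math. \textbf{129} (2002) 221--239.

\bibitem{Gl} S. Glaz, \textit{Commutative Coherent Rings}, Lecture Notes
in Math. \textbf{1371}, Springer, 1989.

\bibitem{Se} A. Seidenberg, \textit{An elimination theory for
differential algebra}, Univ. California Publ. Math. (N.S.) \textbf{3}
(1956) 31--65.

\bibitem{Bi} R. Bieri, \textit{Homological Dimension of Discrete
Groups}, 2nd ed., Queen Mary College Mathematics Notes, 1981.

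\bibitem{Br} K.S. Brown, \textit{Cohomology of Groups}, Graduate Texts
in Math. \textbf{87}, Springer, 1982.

\end{thebibliography}
\end{document}
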